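\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,bm,parskip}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}
\newcommand{\by}{\bm{y}}
\newcommand{\bt}{\bm{t}}
\newcommand{\be}{\bm{e}}

\begin{document}

\title[Elliptic Slavnov products and KP]{Elliptic Slavnov Products and KP Hierarchy Tau Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slavnov products of rational and trigonometric spin chains are tau
functions of the KP hierarchy. We decide whether this remains true for
the periodic XYZ chain of even length with real anisotropy parameter.
For at least twelve sites, and under the usual regularity conditions on
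the Bethe roots, it does not. No normalization built from functions of
one rapidity, of two rapidities and of the sum of all rapidities turns a
nonzero Slavnov product into a tau function. The only exceptions are the
free-fermion point and an eigenvalue of product form at third roots of
unity, where the Slavnov product factorizes. We also show that a theta
function weight in the definition of the off-shell vector restores the
KP property for every even length. The resulting tau functions are
determined by the image of the Baxter operator, and the linear system
that they satisfy extends to a constraint on a multicomponent KP
hierarchy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In models with a six-vertex \(R\)-matrix, the scalar product of an
on-shell and an off-shell Bethe vector is a determinant~\cite{Sl}. Foda,
Wheeler and Zuparic showed that for the XXZ chain this \emph{Slavnov
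product} is a KP tau function, with the off-shell rapidities as Miwa
variables~\cite{FWZ}; see also~\cite{FS,Ta,Ar1}. Starting from the linear
system of Belliard and Slavnov~\cite{BS}, Araujo extended the statement
to a general class of rational models~\cite{Ar2}. That work leaves the
elliptic case as an open problem. It also conjectures that the linear
system is a reduction of a multicomponent KP hierarchy.

Elliptic determinant formulas are known at rational anisotropy.
Levy-Bencheton and Terras found one for the cyclic SOS model~\cite{LT},
and Slavnov, Zabrodin and Zotov found one for the XYZ chain~\cite{SZZ}.
They do not answer the question. The argument of~\cite{FWZ,Ar2} needs an
\emph{alternant} \(\det\phi_j(u_k)\), in which each column depends on one
rapidity. In the elliptic formulas every entry also depends on the sum of
all the rapidities.

We prove that this dependence cannot be normalized away, and we find all
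the exceptions (Theorem~\ref{thm:no}). This is our main result. We also
prove that a different off-shell continuation of the Bethe vector, which
we call \emph{dressed}, does give tau functions (Theorem~\ref{thm:yes}).
Both results allow any real anisotropy parameter and include the
homogeneous chain.

The dressing factor is not our invention. It occurs, with its free
parameter, in Rosengren's formula for the elliptic domain wall partition
function~\cite{Ro} and in the partial scalar products of~\cite{LT}. A
transformation of the same kind is used in~\cite{SZZ} to solve the linear
system. At rational anisotropy, Section~\ref{sec:det} is therefore
largely a short rederivation of known determinants, in the form that our
proofs require.

The paper is organized as follows. Section~\ref{sec:det} fixes the
notation and writes the scalar products in terms of the Baxter operator.
Section~\ref{sec:tau} shows that the dressed products are tau functions,
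gives their soliton expansion, and proves a precise version of the
multicomponent conjecture. Section~\ref{sec:no} proves the obstruction
for the undressed product. Section~\ref{sec:ex} works out the two
exceptional cases, and Section~\ref{sec:disc} lists what remains open.

\section{Scalar products as determinants}\label{sec:det}

Let \(\theta(x)=\theta_1(x|\omega)\) be the odd Jacobi theta function,
with \(\operatorname{Im}\omega>0\), and let \(\Gamma=\Z+\omega\Z\). For a
list \(\bu\) of variables we write \(U=\sum_k u_k\) and
\(\Delta(\bu)=\prod_{j<k}\theta(u_k-u_j)\). Let \(\Theta_m(\gamma)\) be
the space of entire functions with
\begin{equation}
 p(x+1)=(-1)^m p(x),\qquad
 p(x+\omega)=(-1)^m e^{-\pi i m\omega-2\pi i(mx-\gamma)}p(x).
\end{equation}
We use three classical facts.
\begin{itemize}
\item[(T1)] The space \(\Theta_m(\gamma)\) has dimension \(m\). A nonzero
element has \(m\) zeros modulo \(\Gamma\), and their sum is \(\gamma\)
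modulo \(\Gamma\).
\item[(T2)] The values of \(p\in\Theta_m(\gamma)\) at \(k\le m\) points
of \(\C/\Gamma\) can be prescribed freely, unless \(k=m\) and the points
sum to \(\gamma\). At repeated points one prescribes derivatives.
\item[(T3)] For a basis \(p_1,\dots,p_m\), the alternant
\(\det p_j(u_k)\) is a nonzero constant times
\(\theta(U-\gamma)\Delta(\bu)\).
\end{itemize}
The notation \(f\equiv g \bmod d\) means that \((f-g)/d\) is holomorphic
at the zeros of \(d\).

\subsection{Elliptic models}

We follow the conventions of~\cite{SZZ,KS1}. The chain has \(N=2n\)
sites, with inhomogeneities \(\xi_1,\dots,\xi_N\) of sum \(\Xi\). Its
transfer matrix is
\(\mathcal T(x)=\operatorname{tr}_0 R_{01}(x-\xi_1)\cdots R_{0N}(x-\xi_N)\),
where
\[
 R(x)=\frac{\theta(\eta)}{2}\sum_{b=0}^{3}
 \frac{\theta_{5-b}(x+\eta/2|\omega)}{\theta_{5-b}(\eta/2|\omega)}\,
 \sigma_b\otimes\sigma_b,\qquad \theta_5=\theta_1,\quad\sigma_0=1 .
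\]
We take \(\eta\in\mathbb R\setminus\Z\). Let \(r\in\{2,3,\dots,\infty\}\)
be the multiplicative order of \(q=e^{2\pi i\eta}\). Put
\[
 d(x)=\prod_{\alpha=1}^N\theta(x-\xi_\alpha),\qquad a(x)=d(x+\eta).
\]
We assume that \(a\) and \(d\) have no common zero. The \(\xi_\alpha\)
may coincide.

We recall the Bethe vectors of Takhtajan and Faddeev~\cite{TF}. Choose
gauge parameters \(s_\pm\), put \(\lambda_l=(s_++s_-+1)/2+l\eta\), and
assume \(\operatorname{Im}\lambda_0\notin\Z\operatorname{Im}\omega\). Let
\(\varphi(x)=(\theta_1(x|2\omega),\theta_4(x|2\omega))^T\), and let
\(M_l(x)\) be the matrix with columns
\[
 \varphi(s_++l\eta+x)\qquad\text{and}\qquad
 \frac{2\,\varphi(s_-+l\eta-x)}{\theta(\lambda_l)\,\theta_2(0|\omega)} .
\]
Multiply the monodromy matrix by \(M_k(x)^{-1}\) on the left and by
\(M_l(x)\) on the right, and call the upper right entry
\(\mathsf B_{k,l}(x)\). The vectors
\[
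 |\psi^l(\bu)\rangle=\mathsf B_{l-1,l+1}(u_n)\cdots\mathsf B_{l-n,l+n}(u_1)
 \bigotimes_{\alpha=1}^N\varphi\bigl(s_++(\alpha+l-n-1)\eta+\xi_\alpha\bigr)
\]
are symmetric and meromorphic in \(\bu\), with poles that do not depend
on \(l\).

Now take \(n+1\) variables. Let \(\bu_k\) be the list without \(u_k\),
and set
\[
 \pi_k=\prod_{i\ne k}\theta(u_k-u_i),\qquad
 P_j(x)=\theta(\lambda_l+u_j-x)\prod_{i\ne j}\theta(x-u_i).
\]
The action of the transfer matrix~\cite{TF}, as stated
in~\cite[Proposition~3.1]{KS1}, reads
\begin{equation}\label{eq:action}
\begin{split}
 \mathcal T(u_j)|\psi^l(\bu_j)\rangle=\sum_{k=1}^{n+1}\frac1{\pi_k}
 \Bigl[&a(u_k)P_j(u_k-\eta)\frac{|\psi^{l+1}(\bu_k)\rangle}{\theta(\lambda_{l+1})}\\
 &+d(u_k)P_j(u_k+\eta)\frac{|\psi^{l-1}(\bu_k)\rangle}{\theta(\lambda_{l-1})}\Bigr].
\end{split}
\end{equation}

Fix \(\mu\in\Z\) and put \(z=e^{i\pi\mu\eta}\). The \emph{dressed Bethe
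vector} with parameter \(\gamma\in\C\) is
\begin{equation}\label{eq:dressed}
 |\Psi(\bu;\gamma)\rangle=\lim_{L\to\infty}\frac1L\sum_{l=0}^{L-1}z^{-l}\,
 \frac{\theta(\lambda_l+U-\gamma)}{\theta(\lambda_l)}\,|\psi^l(\bu)\rangle .
\end{equation}
The summand is the value at \(l\eta\) of a continuous function on
\(\mathbb R/2\Z\). The limit is therefore a finite average for rational
\(\eta\). For irrational \(\eta\) it is an integral over this circle, by
Weyl's theorem; compare~\cite{FV}. In both cases it is meromorphic in
\(\bu\) and entire in \(\gamma\). At \(\gamma=U\) the weight equals one,
and we recover the usual off-shell Bethe vector, which for rational
\(\eta\) is that of~\cite{SZZ} up to a constant.

The on-shell state \(\langle\Psi(\bm v)|\) is a left eigenvector of
\(\mathcal T(x)\) whose eigenvalue satisfies Baxter's equation~\cite{Ba}
\begin{equation}\label{eq:TQ}
 \Lambda(x)Q(x)=z\,a(x)Q(x-\eta)+z^{-1}d(x)Q(x+\eta),\qquad
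 Q(x)=\prod_{j=1}^n\theta(x-v_j).
\end{equation}
We write \(V=\sum_j v_j\) and make the usual regularity assumptions:
\emph{\(Q\) has no zero in common with \(a\) or \(d\), and its zeros
contain no complete string \(x+\eta\Z\).} Moving one root by \(\omega\)
changes \(\mu\) in~\eqref{eq:TQ} by two. Using the same \(z\)
in~\eqref{eq:dressed} and~\eqref{eq:TQ} thus covers all pairs of Fourier
indices of equal parity, which are the pairs allowed by the selection
rule of~\cite{SZZ,KS2}.

The \emph{dressed product} and the \emph{Slavnov product} are
\begin{equation}
 \zeta(\bu;\gamma)=\langle\Psi(\bm v)|\Psi(\bu;\gamma)\rangle,\qquad
 \zeta(\bu)=\zeta(\bu;U).
\end{equation}

\subsection{Determinant representation}

Define the Baxter operator
\begin{equation}
 (\D p)(x)=z\,a(x)p(x-\eta)+z^{-1}d(x)p(x+\eta)-\Lambda(x)p(x).
\end{equation}
Since \(N=2n\), it maps \(\Theta_n(\gamma)\) into
\(\Theta_{3n}(\Xi+\gamma-n\eta)\). We denote its image by \(\W_\gamma\).

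\begin{proposition}\label{prop:linear}
For every \(p\in\Theta_n(\gamma)\), the dressed products satisfy
\begin{equation}\label{eq:linear}
 \sum_{k=1}^{n+1}(-1)^k(\D p)(u_k)\,\Delta(\bu_k)\,\zeta(\bu_k;\gamma)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Take generic \(u_1,\dots,u_{n+1}\), with sum \(\Sigma\), and put
\(Y_l=\langle\Psi(\bm v)|\psi^l\rangle/\theta(\lambda_l)\). Note that
\(P_j(u_k)=\delta_{jk}\pi_k\theta(\lambda_l)\). Pairing~\eqref{eq:action}
with the eigenvector therefore gives, for \(P=P_j\),
\[
\begin{split}
 \sum_k\frac1{\pi_k}\Bigl[a(u_k)P(u_k-\eta)Y_{l+1}(\bu_k)
 &+d(u_k)P(u_k+\eta)Y_{l-1}(\bu_k)\\
 &-\Lambda(u_k)P(u_k)Y_l(\bu_k)\Bigr]=0 .
\end{split}
\]
The \(P_j\) form a basis of \(\Theta_{n+1}(\lambda_l+\Sigma)\), so the
identity holds for every \(P\) in this space. Choose
\(P(x)=p(x)\theta(\lambda_l+\Sigma-\gamma-x)\). If \(U_k=\Sigma-u_k\) is
the sum of \(\bu_k\), then
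\[
 P(u_k-\epsilon\eta)=p(u_k-\epsilon\eta)\,
 \theta(\lambda_{l+\epsilon}+U_k-\gamma),\qquad \epsilon=0,\pm1 .
\]
Each \(Y_{l+\epsilon}\) thus acquires its weight in~\eqref{eq:dressed}.
Multiply by \(z^{-l}\) and average over \(l\). The shift of \(l\) by
\(\epsilon\) produces the factor \(z^\epsilon\), and we obtain
\(\sum_k(\D p)(u_k)\zeta(\bu_k;\gamma)/\pi_k=0\). Finally,
\(\Delta(u_1,\dots,u_{n+1})=(-1)^{n+1-k}\pi_k\Delta(\bu_k)\).
\end{proof}

Call \(\gamma\) \emph{regular} if it is congruent neither to \(V\) nor to
\(\Xi-n\eta-V\) modulo \(\Gamma\).

\begin{lemma}\label{lem:baxter}
For regular \(\gamma\), the space \(\W_\gamma\) has dimension \(n\). For
every \(\gamma\), each \(f\in\W_\gamma\) satisfies
\begin{equation}\label{eq:glue}
 f(x-\eta)\equiv\kappa(x)f(x)\bmod d(x),\qquad
 \kappa(x)=-\frac{d(x-\eta)\,Q(x)}{z^2a(x)\,Q(x-\eta)} .
\end{equation}
The function \(\kappa\) is finite and nonzero at the zeros of \(d\).
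\end{lemma}

\begin{proof}
Let \(\rho_p(x)=p(x)Q(x-\eta)-Q(x)p(x-\eta)\), an element of
\(\Theta_{2n}(\gamma+V+n\eta)\). Since \(\D Q=0\),
\begin{equation}\label{eq:wr}
 Q(x)(\D p)(x)=-z\,a(x)\rho_p(x)+z^{-1}d(x)\rho_p(x+\eta).
\end{equation}
Let \(\gamma\) be regular and \(\D p=0\). Then \(d\) divides \(\rho_p\),
so \(\rho_p=0\) by (T1). Hence \(p/Q\) has period \(\eta\). It has no
poles, because \(Q\) has no complete string. Thus \(Q\) divides \(p\),
and \(p=0\) by (T1).

For \(f=\D p\), equation~\eqref{eq:wr} at \(x\) and at \(x-\eta\) gives
\[
 Q(x)f(x)\equiv-z\,a(x)\rho_p(x),\qquad
 Q(x-\eta)f(x-\eta)\equiv z^{-1}d(x-\eta)\rho_p(x)
\]
modulo \(d(x)\). This is~\eqref{eq:glue}. The last claim follows from the
assumptions on \(a\), \(d\) and~\(Q\).
\end{proof}

Let \(\D_k\) denote \(\D\) acting on \(u_k\), and define the entire
function
\begin{equation}\label{eq:Omega}
 \Omega(\bu;\gamma)=\D_1\cdots\D_n\bigl[\theta(U-\gamma)\Delta(\bu)\bigr].
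\end{equation}
By (T3), it is a nonzero constant times \(\det(\D p_j)(u_k)\), where the
\(p_j\) form a basis of \(\Theta_n(\gamma)\).

\begin{proposition}\label{prop:det}
There is a meromorphic function \(C\) such that
\begin{equation}\label{eq:det}
 \zeta(\bu;\gamma)=C(\gamma)\frac{\Omega(\bu;\gamma)}{\Delta(\bu)},\qquad
 \zeta(\bu)=C(U)\frac{\Omega(\bu;U)}{\Delta(\bu)} .
\end{equation}
\end{proposition}

\begin{proof}
Let \(\gamma\) be regular. At \(n+1\) generic points the matrix
\((\D p_j)(u_k)\) has rank \(n\), so its kernel is spanned by the vector
of signed maximal minors. By~\eqref{eq:linear}, the symmetric function
\(\Delta\zeta/\Omega\) takes the same value on all the lists \(\bu_k\).
It is therefore independent of each of its variables. Evaluating it at
one generic \(\bu\) shows that it is meromorphic in \(\gamma\).
\end{proof}

\section{Tau functions}\label{sec:tau}

\subsection{Alternant expression for the dressed products}

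For a sequence of times \(\bt=(t_1,t_2,\dots)\), write
\(\mathsf E(\bt,w)=\exp\sum_{p\ge1}t_pw^{-p}\). The Miwa shift is
\([x]=(x,x^2/2,x^3/3,\dots)\).

\begin{theorem}\label{thm:yes}
For every \(\gamma\in\C\) there are entire functions
\(\phi_1,\dots,\phi_n\) such that
\(\Delta(\bu)\zeta(\bu;\gamma)=\det\phi_j(u_k)\). For regular \(\gamma\)
they lie in \(\W_\gamma\). The function
\begin{equation}\label{eq:tau}
 \bm\tau(\bt)=\det_{1\le j,k\le n}\oint\frac{dw}{2\pi i}\,
 w^{-k}\,\mathsf E(\bt,w)\,\phi_j(w),
\end{equation}
where the contour is a large circle, solves the KP hierarchy, and
\begin{equation}\label{eq:miwa}
 \bm\tau\bigl([u_1]+\dots+[u_n]\bigr)
 =\zeta(\bu;\gamma)\prod_{j<k}\frac{\theta(u_k-u_j)}{u_k-u_j}.
\end{equation}
\end{theorem}

\begin{proof}
Put \(F(\bu)=\Delta(\bu)\zeta(\bu;\gamma)\). For regular \(\gamma\) it is
an alternant of elements of \(\W_\gamma\) by Proposition~\ref{prop:det}.
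Cramer's rule then gives
\[
 F(\by)^{n-1}F(\bu)=\det_{j,k}F(y_1,\dots,y_{j-1},u_k,y_{j+1},\dots,y_n).
\]
The other values of \(\gamma\) are isolated. There \(F\) is entire in
\(\bu\), by Cauchy's formula in \(\gamma\), and the identity persists by
continuity. Either \(F=0\), or a choice of \(\by\) with \(F(\by)\ne0\)
exhibits \(F\) as an alternant.

The entries \(f_j\) of the first column of~\eqref{eq:tau} satisfy
\(\partial_{t_p}f_j=\partial_{t_1}^pf_j\), and \(\bm\tau\) is their
Wronskian in \(t_1\). Such Wronskians are KP tau functions~\cite{HB};
this is also the case \(M=1\) of Proposition~\ref{prop:multi} below.

At \(\bt=\sum_i[u_i]\) we have \(\mathsf E=w^n/\prod_i(w-u_i)\). As
in~\cite{Ar2}, the entry \((j,k)\) becomes
\(\sum_i\phi_j(u_i)\,u_i^{n-k}/\prod_{s\ne i}(u_i-u_s)\). This is a
product of two matrices, with determinant
\(\det\phi_j(u_i)/\prod_{j<k}(u_k-u_j)\).
\end{proof}

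If \(r>N\), and in particular if \(\eta\) is irrational, the dressed
product of \emph{every} left eigenvector is a tau function, with no
reference to Bethe roots. Proposition~\ref{prop:linear} does not use the
roots. Moreover, the functions \(\theta(U-\gamma+j\eta)\) of \(\gamma\),
for \(|j|\le n\), are then linearly independent, and the coefficient of
the one with \(j=n\) in~\eqref{eq:Omega} is
\(z^{-n}\Delta(\bu)\prod_kd(u_k)\). So \(\dim\W_\gamma=n\) outside a
discrete set of \(\gamma\), which is all that the proofs need.

The homogeneous limit follows at once from the alternant form:
\[
 \zeta(w,\dots,w;\gamma)=
 \frac{\det_{j,k}\phi_j^{(k-1)}(w)}{\theta'(0)^{n(n-1)/2}\prod_{k=0}^{n-1}k!}\,.
\]

\subsection{Soliton expansion}

Condition~\eqref{eq:glue} characterizes \(\W_\gamma\). Thus \(\W_\gamma\)
is the space of sections of a line bundle on the torus with each
\(\xi_\alpha\) glued to \(\xi_\alpha-\eta\). Such singular curves are the
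standard spectral data of solitons~\cite{SW}.

\begin{proposition}
For regular \(\gamma\), the space \(\W_\gamma\) consists of all
\(f\in\Theta_{3n}(\Xi+\gamma-n\eta)\) that satisfy~\eqref{eq:glue}. If
the \(\xi_\alpha\) are distinct modulo \(\Gamma\), then
\(\zeta(\bu;\gamma)\) is a constant times
\begin{equation}\label{eq:soliton}
 \sum_{S\subseteq\{1,\dots,N\}}\theta\bigl(U-\gamma+(n-|S|)\eta\bigr)\,
 \Delta(\bm\xi^S)\prod_{\alpha\notin S}\bigl(-\kappa(\xi_\alpha)\bigr)
 \prod_{\alpha,k}\theta(u_k-\xi^S_\alpha).
\end{equation}
Here \(\xi_\alpha^S=\xi_\alpha-\eta\) for \(\alpha\in S\), and
\(\xi^S_\alpha=\xi_\alpha\) otherwise.
\end{proposition}

\begin{proof}
Given such an \(f\), use (T2) to choose
\(\rho\in\Theta_{2n}(\gamma+V+n\eta)\) with \(za\rho\equiv-Qf\bmod d\).
The function
\[
 Q(x)f(x)+z\,a(x)\rho(x)-z^{-1}d(x)\rho(x+\eta)
 \;\in\;\Theta_{4n}(\Xi+\gamma+V-n\eta)
\]
is divisible by \(d\), and by~\eqref{eq:glue} it is also divisible by
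\(a\). It vanishes by (T1).

The functions \(Q(x)\) and \(Q(x-\eta)\) have no common zero, since
by~\eqref{eq:TQ} such a zero would propagate to a complete string. So we
can choose \(p\in\Theta_n(\gamma)\) with \(\rho_p\equiv\rho\bmod Q\).
Comparing with~\eqref{eq:wr}, we see that \(\rho-\rho_p\) is also
divisible by \(Q(x-\eta)\). It vanishes by (T1), and hence \(f=\D p\).

For distinct \(\xi_\alpha\), the \(N\) functionals
\(f\mapsto f(\xi_\alpha-\eta)-\kappa(\xi_\alpha)f(\xi_\alpha)\) therefore
have a common kernel of dimension \(3n-N\), so they are independent.
Apply them, followed by the evaluations at \(u_1,\dots,u_n\), to a basis
of \(\Theta_{3n}(\Xi+\gamma-n\eta)\). The resulting determinant is a
nonzero constant times \(\Omega(\bu;\gamma)\). Expanding its first \(N\)
columns and using (T3) gives \(\Delta(\bu)\) times~\eqref{eq:soliton}, up
to a constant.
\end{proof}

The sum~\eqref{eq:soliton} has the Hirota form of \(N\) solitons on an
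elliptic background; compare~\cite{LZ}.

\subsection{The multicomponent hierarchy}

Conjecture~1 of~\cite{Ar2} is stated informally. Once the linear system
is written as in~\eqref{eq:linear}, the classical block Wronskian
construction (see e.g.~\cite{KvdL}) gives it a precise form.

Fix points \(u_1,\dots,u_M\), functions \(\phi_1,\dots,\phi_n\)
holomorphic near them, and formal times
\(\bt=(\bt^{(1)},\dots,\bt^{(M)})\). Put
\[
 c_{\ell,i}(\phi)=\Res_{w=0}\,w^{-i}\,\mathsf E(\bt^{(\ell)},w)\,\phi(u_\ell+w).
\]
For \(\bm\nu\in\Z^M\) of sum \(n\), let \(\bm\tau_{\bm\nu}(\bt)\) be the
determinant whose \(j\)-th row consists of the blocks
\(c_{\ell,\nu_\ell}(\phi_j),\dots,c_{\ell,1}(\phi_j)\), for
\(\ell=1,\dots,M\). It is zero if some \(\nu_\ell\) is negative. Write
\(\varepsilon_\ell(\bm\nu)=(-1)^{\nu_1+\dots+\nu_{\ell-1}}\), let
\(\be_\ell\) be the unit vectors, and let \([w]_\ell\) be the Miwa shift
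of \(\bt^{(\ell)}\).

\begin{proposition}\label{prop:multi}
Let \(\bm\nu\) have sum \(n+1\). For every \(\phi\) in the span of the
\(\phi_j\),
\begin{equation}\label{eq:constraint}
 \sum_{\ell=1}^M\varepsilon_\ell(\bm\nu)\Res_{w=0}\,w^{-\nu_\ell}\,
 \mathsf E(\bt^{(\ell)},w)\,\bm\tau_{\bm\nu-\be_\ell}(\bt-[w]_\ell)\,
 \phi(u_\ell+w)=0 .
\end{equation}
Moreover, the \(\bm\tau_{\bm\nu}\) solve the \(M\)-component KP
hierarchy: for \(\bm\nu'\) of sum \(n-1\),
\[
 \sum_{\ell}\varepsilon_\ell(\bm\nu+\bm\nu')\Res_{w=0}\,
 w^{\nu'_\ell-\nu_\ell}\,\mathsf E(\bt^{(\ell)}-\bt'^{(\ell)},w)\,
 \bm\tau_{\bm\nu-\be_\ell}(\bt-[w]_\ell)\,
 \bm\tau_{\bm\nu'+\be_\ell}(\bt'+[w]_\ell)=0 .
\]
\end{proposition}

\begin{proof}
We may assume that all \(\nu_\ell\ge0\). The shift \(-[w]_\ell\) replaces
\(c_{\ell,i}\) by \(c_{\ell,i}-w\,c_{\ell,i+1}\). Hence
\(\bm\tau_{\bm\nu-\be_\ell}(\bt-[w]_\ell)=\sum_{i=1}^{\nu_\ell}(-w)^{\nu_\ell-i}m_{\ell,i}\),
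where \(m_{\ell,i}\) is the minor of the \(n\times(n+1)\) matrix of shape
\(\bm\nu\) that omits the column \((\ell,i)\). So~\eqref{eq:constraint}
is the Laplace expansion of that matrix bordered by the row of \(\phi\).
This determinant vanishes.

If all \(\nu'_\ell\ge0\), let \(\phi(x)\) be the determinant with first
column \(\phi_j(x)\), followed by the columns of \((\bm\nu',\bt')\). The
shift \(+[w]_\ell\) replaces \(c_{\ell,i}\) by
\(\sum_{k\ge0}w^kc_{\ell,i+k}\). Consequently
\[
 \phi(u_\ell+w)-\varepsilon_\ell(\bm\nu')\,w^{\nu_\ell'}\,
 \mathsf E(-\bt'^{(\ell)},w)\,\bm\tau_{\bm\nu'+\be_\ell}(\bt'+[w]_\ell)
\]
contains only negative powers of \(w\). So does the factor that
multiplies \(\phi\) in~\eqref{eq:constraint}. Their product has no
residue, and the bilinear identity follows. If some \(\nu'_\ell\) is
negative, at most one term survives, and it contains only powers \(w^k\)
with \(k\le-2\).
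\end{proof}

Take \(M=n+1\), \(\bm\nu=(1,\dots,1)\) and the \(\phi_j\) of
Theorem~\ref{thm:yes}, for a regular \(\gamma\) with \(C(\gamma)\neq0\).
Then
\(\bm\tau_{\bm\nu-\be_\ell}(0)=\Delta(\bu_\ell)\zeta(\bu_\ell;\gamma)\),
and~\eqref{eq:constraint} at \(\bt=0\) is exactly~\eqref{eq:linear}. The
\(n+1\) products are thus components of one multicomponent tau function,
and the linear system is the initial value of a constraint that holds
along all the flows.

The same applies to the rational models of~\cite{Ar2}, with \(c=1\).
There \(\mathcal Y(x;\bm w)\) is a linear functional of the polynomial
\(P(y)=\prod_j(y-w_j)\). Put \(\D P=\mathcal Y(x;P)-\Lambda(x)P(x)\) for
\(\deg P\le n\). The \(j\)-th Belliard--Slavnov equation is then the
rational form of~\eqref{eq:linear} for \(P=\prod_{i\ne j}(y-u_i)\). Since
\(\D Q=0\), the image of \(\D\) is spanned by the functions
\(\Omega_j=-\D\bigl(Q(y)/(y-v_j)\bigr)\) of~\cite{Ar2}, and we take these
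as the \(\phi_j\).

\section{The undressed product}\label{sec:no}

Let \(\bm\tau\) be any KP tau function and \(k(u)\) any nonconstant
meromorphic function. By the Fay identity~\cite{HB}, the function
\(F(\bu)=\bm\tau\bigl(\bt+\sum_j[k(u_j)]\bigr)\prod_{i<j}\bigl(k(u_j)-k(u_i)\bigr)\)
satisfies
\begin{equation}\label{eq:fay}
 F_{12}F_{34}-F_{13}F_{24}+F_{14}F_{23}=0,\qquad
 F_{ij}=F(x_i,x_j,y_1,\dots,y_{n-2}).
\end{equation}
We say that the Slavnov product is \emph{of KP type} if~\eqref{eq:fay}
holds for some function
\begin{equation}\label{eq:norm}
 F(\bu)=\zeta(\bu)\,c(U)\prod_k g(u_k)\prod_{j<k}E(u_j,u_k).
\end{equation}
Here \(c\) and \(g\) are meromorphic on \(\C\), the function \(E\) is
meromorphic and antisymmetric on \(\C^2\), and none of them is zero. They
may depend on the on-shell state. This definition allows every choice of
\(k(u)\), the normalizations used in~\cite{FWZ,Ar2}, and that
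of~\eqref{eq:miwa}.

\begin{theorem}\label{thm:no}
Let \(N\ge12\), and suppose that \(\zeta(\bu)\) is not identically zero.
Then \(\zeta(\bu)\) is of KP type if and only if
\begin{itemize}
\item[(i)] \(r=2\), or
\item[(ii)] \(r=3\) and \(\Lambda(x)\) is a constant multiple of \(d(x-\eta)\).
\end{itemize}
\end{theorem}

We call (i) and (ii) the \emph{exceptional} cases, and treat them in
Section~\ref{sec:ex}. Here we prove that there are no others. The idea is
to freeze one rapidity at an inhomogeneity. The Fay identity then forces
the dressed products for different \(\gamma\) to differ only by functions
of \(U\), and this gives a certain theta function too many zeros.

\subsection{Two lemmas}

Put \(B_m(\bu)=\Omega(\bu;U+m\omega)\), so that \(\Delta\zeta=C(U)B_0\).
The first lemma recovers all the dressed products from \(B_0\).

\begin{lemma}\label{lem:rec}
There are nonzero constants \(b_m\) such that
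\begin{equation}\label{eq:shift}
 B_m(\bu+\be_k)=(-1)^{n+1}B_m(\bu),\qquad
 B_m(\bu+\omega\be_k)=b_m\,e^{2\pi i(U-3nu_k)}B_{m+1}(\bu).
\end{equation}
For each \(\gamma\), the function \(\Omega(\bu;\gamma)\) is a linear
combination of \(B_0,\dots,B_{2n-1}\) whose coefficients are meromorphic
functions of \(U\).

In particular, if \(B_0\) vanishes identically after fewer than \(n\) of
its arguments are fixed, then so does \(\Omega(\,\cdot\,;\gamma)\), for
every \(\gamma\).
\end{lemma}

\begin{proof}
In each variable \(\Omega\) belongs to \(\Theta_{3n}(\Xi+\gamma-n\eta)\),
and it changes sign under \(\gamma\to\gamma+1\). This
gives~\eqref{eq:shift}.

Expand~\eqref{eq:Omega} and collect the terms with the same value of
\(q^j\):
\[
 \Omega(\bu;\gamma)=\sum_{j\in J}\theta(U-\gamma+j\eta)K_j(\bu).
\]
Here \(0\in J\subseteq\{-n,\dots,n\}\), the numbers \(q^j\) with
\(j\in J\) are distinct, and the \(K_j\) do not depend on \(\gamma\).
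Therefore
\[
 B_m=(-1)^me^{-\pi im^2\omega}\sum_{j\in J\setminus\{0\}}q^{mj}\,\theta(j\eta)K_j .
\]
Since \(\eta\) is real, \(\theta(j\eta)\ne0\) in this sum. Inverting a
Vandermonde matrix expresses each \(K_j\) with \(j\ne0\) through
\(B_0,\dots,B_{2n-1}\). Finally, \(\Omega(\bu;V)=0\) because \(\D Q=0\),
so \(K_0=-\sum_{j\ne0}\theta(U-V+j\eta)K_j/\theta(U-V)\).

For the last claim, shift a free variable by multiples of \(\omega\).
By~\eqref{eq:shift}, all the \(B_m\) vanish with the same arguments
fixed.
\end{proof}

From now on \(n\ge6\) and \(\xi=\xi_1\). For regular \(\gamma\), the
function \(\Omega(y_1,\dots,y_k,\,\cdot\,;\gamma)\) is nonzero exactly
when the evaluations at \(y_1,\dots,y_k\) are linearly independent on
\(\W_\gamma\).

\begin{lemma}\label{lem:ind}
\textup{(a)} Every residue class modulo
\(\theta(x-\xi_1)\theta(x-\xi_2)\), prescribed at representatives of the
zeros modulo \(\Gamma\), is attained by an element of \(\W_\gamma\).

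\textup{(b)} Outside the exceptional cases there is a discrete set
\(Z\subset\C\) with the following property. If \(x,y\notin Z\) and
\(x-y\notin\Gamma\), then for generic \(\gamma\) the functions
\(\Omega(x,y,\,\cdot\,;\gamma)\) and
\(\Omega(\xi,x,x-\eta,\,\cdot\,;\gamma)\) are nonzero.
\end{lemma}

\begin{proof}
(a) Take \(p\) divisible by \(\theta(x-\xi_1)\theta(x-\xi_2)\). Modulo
this product we have \(\D p\equiv z\,a(x)p(x-\eta)\), and \(a\) is
invertible. The points \(\xi_1-\eta,\xi_2-\eta\) differ from
\(\xi_1,\xi_2\) modulo \(\Gamma\), so (T2) applies.

(b) In each case the evaluations of \(\D p\) involve \(p\) at no more
than six points. By (T2), for generic \(\gamma\) the values of \(p\) at
those points that are distinct modulo \(\Gamma\) are independent
variables.

Put the zeros of \(ad\Lambda\) in \(Z\). This set is discrete, because
\(\Lambda(\xi)\ne0\) by~\eqref{eq:TQ}. Since \(r\ge3\), the value
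\((\D p)(x)\) involves the three distinct points \(x,x\pm\eta\), with
nonzero coefficients. It can be proportional to \((\D p)(y)\) only if
\(\{x,x\pm\eta\}=\{y,y\pm\eta\}\) modulo \(\Gamma\). This forces \(r=3\)
and, after exchanging \(x\) and \(y\) if necessary,
\(y\in x-\eta+\Gamma\).

In that case \(p(x-2\eta)=\pm p(x+\eta)\). The coefficients of \(p(x)\)
and \(p(x+\eta)\) in \((\D p)(x)\) and \((\D p)(x-\eta)\) have
determinant
\[
 -z^{-2}d(x)\bigl[d(x-\eta)\pm z^3\Lambda(x)\bigr].
\]
It is not identically zero outside case (ii), and we add its zeros to
\(Z\). This proves the first claim.

Finally, \((\D p)(\xi)\) is a nonzero combination of \(p(\xi)\) and
\(p(\xi-\eta)\). For \(x\) outside a discrete set, these two values do
not occur in \((\D p)(x)\) or \((\D p)(x-\eta)\), and the latter two are
independent by the first claim. Enlarging \(Z\) proves the second claim.
\end{proof}

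\subsection{Proof of necessity}

Suppose that \(\zeta\) is of KP type and that the case is not
exceptional. By~\eqref{eq:det}, after renaming \(c\) and \(E\),
relation~\eqref{eq:fay} holds for
\[
 F(\bu)=c(U)\,B_0(\bu)\prod_{j<k}E(u_j,u_k),
\]
where \(E\) is now symmetric. We have dropped \(g\), because one-variable
factors cancel from~\eqref{eq:fay}. For the same reason we may divide
\(E(x,y)\) by \(g(x)g(y)\), for any nonzero meromorphic \(g\). By the
Weierstrass theorem we can thus assume that no line \(x=\mathrm{const}\)
or \(y=\mathrm{const}\) belongs to the divisor of \(E\).

\emph{Step 1: the poles of \(E\) lie on the lines \(x-y\in\Gamma\).}
Let \(\mathcal C\) be any other irreducible polar curve, and consider the
hypersurface \((x_1,x_2)\in\mathcal C\) in~\eqref{eq:fay}. Each factor
other than \(F_{12}\) is independent of \(x_1\) or of \(x_2\), so it has
order zero along this hypersurface. Hence \(F_{12}\) has no pole there.
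Inside \(F_{12}\), the factor \(c\) and the other factors \(E\) have
order zero as well. So \(B_0(x_1,x_2,\,\cdot\,)=0\) for all
\((x_1,x_2)\in\mathcal C\). Lemma~\ref{lem:rec} gives
\(\Omega(x_1,x_2,\,\cdot\,;\gamma)=0\) for all \(\gamma\). At a generic
point of \(\mathcal C\) this contradicts Lemma~\ref{lem:ind}(b).

\emph{Step 2: freezing one variable.}
Let \(\bw=(w_1,\dots,w_{n-1})\) have sum \(W\). We claim that
\begin{equation}\label{eq:prop}
 \Omega(\xi,\bw;\gamma)=h_\gamma(W)\,B_0(\xi,\bw)
\end{equation}
for every \(\gamma\), with \(h_\gamma\) meromorphic.

Take \(x_1\in\{\xi,\xi+\omega\}\) and \(x_2=\xi-\eta\).
By~\eqref{eq:glue} and Lemma~\ref{lem:ind}(a), the evaluations at \(x_1\)
and \(x_2\) are proportional and nonzero on every \(\W_\gamma\). Hence
\(B_0(x_1,x_2,\,\cdot\,)=0\), while \(B_0(x_1,\,\cdot\,)\) and
\(B_0(x_2,\,\cdot\,)\) are nonzero by Lemma~\ref{lem:rec}. By Step~1,
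\(E\) is holomorphic at \((x_1,x_2)\), so \(F_{12}=0\).

Relation~\eqref{eq:fay} now says that \(F(x_1,\bw)/F(x_2,\bw)\) is
independent of \(w_1\). Being symmetric, it is constant. Therefore
\(F(\xi+\omega,\bw)/F(\xi,\bw)\) is constant. By~\eqref{eq:shift} this
means that
\[
 G(\bw):=\frac{B_1(\xi,\bw)}{B_0(\xi,\bw)}=f(W)\prod_k e(w_k)
\]
for some meromorphic functions \(f\) and \(e\).

Apply~\eqref{eq:shift} to the variable \(w_2\). It shows that
\(B_0(\xi,\bw)\) and \(B_1(\xi,\bw)\) have the same order along every
hyperplane \(w_1=\mathrm{const}\). So \(e\) has no zeros or poles.
Equation~\eqref{eq:shift} also gives
\(G(\bw+\varpi\be_1)=G(\bw+\varpi\be_2)\) for \(\varpi=1,\omega\), so
\(e(x+\varpi)/e(x)\) is constant. Thus \(e'/e\) is entire and elliptic,
\(e\) is an exponential, and \(G\) depends only on \(W\).

The ratio \(B_{m+1}(\xi,\bw)/B_m(\xi,\bw)\) is a constant times
\(G(\bw+m\omega\be_1)\), so it too depends only on \(W\).
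Lemma~\ref{lem:rec} now gives~\eqref{eq:prop}.

\emph{Step 3: an extra period.}
For regular \(\gamma\), let
\[
 \widetilde\W_\gamma=\Bigl\{\frac{f(x)}{\theta(x-\xi)\theta(x-\xi+\eta)}
 \;:\;f\in\W_\gamma,\ f(\xi)=0\Bigr\}.
\]
By~\eqref{eq:glue} and Lemma~\ref{lem:ind}(a), this is a space of theta
functions of order \(3n-2\). It has dimension \(n-1\), and its elements
do not all vanish at \(\xi_2\). They satisfy
\begin{equation}\label{eq:glue2}
 \tilde f(x-\eta)\equiv\tilde\kappa(x)\tilde f(x)\bmod\frac{d(x)}{\theta(x-\xi)},
 \qquad
 \tilde\kappa(x)=\kappa(x)\frac{\theta(x-\xi+\eta)}{\theta(x-\xi-\eta)} .
\end{equation}
The function \(\tilde\kappa\) does not depend on \(\gamma\), and it is
finite and nonzero at the zeros of \(d\). The alternant of a suitable
basis of \(\widetilde\W_\gamma\) is
\[
 \Phi_\gamma(\bw)=\frac{\Omega(\xi,\bw;\gamma)}
 {\prod_k\theta(w_k-\xi)\theta(w_k-\xi+\eta)} .
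\]

Choose a regular \(\gamma'\) with \(\gamma-\gamma'\notin\Gamma\).
By~\eqref{eq:prop}, \(\Phi_\gamma=h(W)\Phi_{\gamma'}\) for a nonzero
meromorphic function \(h\). Comparing multipliers, we find
\[
 h(W+1)=h(W),\qquad h(W+\omega)=e^{2\pi i(\gamma-\gamma')}h(W).
\]
The function \(h\) has as many zeros as poles in a period cell. If it had
none, it would be a multiple of \(e^{2\pi ikW}\) with \(k\in\Z\), which
would force \(\gamma-\gamma'\in\Gamma\). So \(h\) has a zero \(W_0\).

By~\eqref{eq:glue2},
\(\Phi_\gamma(\xi_2-\eta,\,\cdot\,)=\tilde\kappa(\xi_2)\Phi_\gamma(\xi_2,\,\cdot\,)\ne0\),
and the same holds for \(\gamma'\). Dividing the two equations gives
\(h(W-\eta)=h(W)\). If \(r=\infty\), the periods \(1\) and \(\eta\) make
\(h\) constant, a contradiction. So \(3\le r<\infty\), and
\(\Phi_\gamma\) vanishes whenever
\begin{equation}\label{eq:fibres}
 W\in W_0+\tfrac1r\Z+\omega\Z .
\end{equation}

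\emph{Step 4: counting zeros.}
Put \(m=n-1\). For generic \(y_3,\dots,y_m\), consider
\[
 \chi(x)=\Phi_\gamma(x,\,x-\eta,\,x+y_3,\dots,x+y_m).
\]
It is a theta function of order \(m(3n-2)=3m^2+m\).
By~\eqref{eq:fibres}, it vanishes at \(rm^2\) distinct points modulo
\(\Gamma\). By~\eqref{eq:glue2}, applied to the first two columns, it is
also divisible by \(d(x)/\theta(x-\xi)\). This gives \(N-1=2m+1\) zeros,
counted with multiplicity. They differ from the previous ones, which move
with the \(y_i\). Since
\[
 rm^2+2m+1>3m^2+m,
\]
we conclude that \(\chi=0\). Hence
\(\Omega(\xi,x,x-\eta,\,\cdot\,;\gamma)=0\) for all \(x\) and all regular
\(\gamma\). This contradicts Lemma~\ref{lem:ind}(b). \qed

\section{Examples}\label{sec:ex}

We now complete the proof of Theorem~\ref{thm:no}. Let \(\mathsf S\) be
the shift \(x\to x+\eta\). In both exceptional cases we show that
\(\W_\gamma\) is a fixed function \(e(x)\) times a space of theta
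functions of order \(rn\) on which \(\mathsf S\) acts as a scalar.

\subsection{Case \(r=2\)}

Here \(\mathsf S^2\) acts on all the spaces \(\Theta_n(\gamma)\) by the
same sign \(\epsilon\). Hence \(\mathsf S\rho_p=-\epsilon\rho_p\),
and~\eqref{eq:wr} becomes
\[
 \D p=e\,\rho_p,\qquad e=-\frac{za+\epsilon z^{-1}d}{Q}.
\]

\subsection{Case \(r=3\) with \(\Lambda(x)=c_0\,d(x-\eta)\)}

This product form is familiar from Stroganov's work on chains of odd
length~\cite{St}. We make no claim about which even chains have such an
eigenvalue. Since \(d(x-2\eta)=a(x)\), we have
\[
 \D p=(z\mathsf S^{-1}+z^{-1}\mathsf S-c_0)\bigl[d(x-\eta)p(x)\bigr].
\]
On theta functions of order \(3n\), the operator \(\mathsf S^3\) is a
fixed sign, so \(\mathsf S\) is diagonalizable with three eigenvalues.
The operator in parentheses kills \(d(x-\eta)Q(x)\). This function is not
an eigenfunction of \(\mathsf S\), because it vanishes at \(\xi+\eta\)
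and not at \(\xi\). So the operator kills at least two of the three
eigenspaces, and its image lies in a single one. We take \(e=1\).

\subsection{Factorization}

In both cases the alternant \(\Omega(\bu;\gamma)/\prod_ke(u_k)\) vanishes
when \(u_j-u_k\in\frac1r\Z+\omega\Z\). It is therefore divisible by
\[
 \Delta_r(\bu)=\prod_{j<k}\theta_1\bigl(r(u_k-u_j)\,|\,r\omega\bigr).
\]
Both functions are invariant under \(\bu\to\bu+\be_j-\be_k\). Under
\(\bu\to\bu+\omega(\be_j-\be_k)\), both are multiplied by
\(e^{-2\pi irn(u_j-u_k+\omega)}\). By Liouville's theorem, their quotient
depends only on \(U\) and \(\gamma\). Setting \(\gamma=U\)
in~\eqref{eq:det}, we obtain
\begin{equation}
 \zeta(\bu)=\tilde c(U)\,\frac{\Delta_r(\bu)}{\Delta(\bu)}\prod_{k=1}^n e(u_k)
\end{equation}
with \(\tilde c\) meromorphic. A normalization of the
form~\eqref{eq:norm} turns this into a Vandermonde determinant, which
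satisfies~\eqref{eq:fay}. So \(\zeta\) is of KP type, and
Theorem~\ref{thm:no} is proved. \qed

In these two cases the dressed and undressed products differ only by a
function of \(U\) and \(\gamma\). For \(\eta=1/2\) the factorization was
found in~\cite{SZZ}, and it agrees with the formula recalled
in~\cite{KS2}.

\section{Discussion}\label{sec:disc}

For the XYZ chain, the KP property depends on how the Bethe vector is
continued off shell. The usual continuation gives a determinant that is
not a tau function, unless it factorizes completely. The dressed
continuation agrees with the usual one on the hyperplane \(U=\gamma\) and
always gives a tau function. By Lemma~\ref{lem:rec}, either determinant
can be recovered from the other.

Several cases remain open. Theorem~\ref{thm:no} uses \(N\ge12\) through
Lemma~\ref{lem:ind}. For \(N\le4\) the question is empty, since \(E\) is
arbitrary, and we have not decided it for \(N=6,8,10\) outside the
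exceptional cases. The theorem also leaves out complex \(\eta\), singular
Bethe roots and complete strings. Finally, we have not studied the
thermodynamic limit. The expansion~\eqref{eq:soliton} may be a starting
point for an elliptic version of the Fredholm determinant proposed
in~\cite{Ar2}.

\end{document}
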